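# Wreath Hecke algebras in arbitrary characteristic: module categories, centres and blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wan and Wang described the module categories and blocks of the wreath Hecke algebras of a finite group $G$ when the characteristic does not divide $|G|$. In the remaining characteristics, their equivalence covers only modules that are semisimple over $G^n$. We treat all finite-dimensional modules, in every characteristic, with any symmetric algebra in place of the group algebra. We decompose the module category, prove derived invariance, and classify the blocks. The block classification rests on a theorem valid over every commutative ring: the centre of the affine algebra surjects onto the centre of each cyclotomic quotient.

## 1. Introduction

### 1.1. The algebras

Let $R\neq0$ be a commutative ring. A *symmetric algebra* is an $R$-algebra $A$, free of finite positive rank, with a linear form $\tau$ such that $(a,b)\mapsto\tau(ab)$ is symmetric and perfect. Its Casimir element is $t=\sum_b b\otimes b^\vee$, where $\{b\}$ and $\{b^\vee\}$ are dual bases. Subscripts indicate tensor positions, and $A\wr\mathfrak S_n=A^{\otimes n}\rtimes\mathfrak S_n$.

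The algebra $H_n(A)$ is generated by $A\wr\mathfrak S_n$ and elements $x_1,\dots,x_n$ that commute with each other and with $A^{\otimes n}$, subject to
$$s_ix_i=x_{i+1}s_i-t_{i,i+1},\qquad s_ix_j=x_js_i\quad(j\ne i,i+1).$$

Let $f\in Z(A)[x]$ be monic of degree $\ell\ge1$. In $f(x_i)$, the coefficients are placed in position $i$. The *cyclotomic quotient* is
$$H_n^f(A)=H_n(A)/(f(x_1)).$$
For $n=0$ both algebras are $R$.

For $A=\mathbb FG$, with $\tau$ the coefficient of $1$, we obtain the wreath Hecke algebra $\mathcal H_n(G)$ of [WW]. Taking $f=\prod_i(x-i)^{\lambda_i}$ gives its cyclotomic quotient $\mathcal H_n^\lambda(G)$.

### 1.2. Previously known results

Let $\mathbb F$ be algebraically closed of characteristic $p\geq0$.

* **Wan and Wang** described the category of $\mathcal H_n(G)$-modules that are semisimple over $\mathbb FG^n$ [WW, Theorem 3.9]. They deduced the simple modules and branching rules. For $p\nmid|G|$ they obtained a Morita equivalence for $\mathcal H_n^\lambda(G)$, its blocks and its crystal [WW, Theorem 5.12, Remark 5.13, Theorem 5.16]. Their Remarks 5.14 and 5.17 indicate extensions to $p\mid|G|$, again within the restricted category.
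* **Savage** [S] extended the classification of simple modules to Frobenius superalgebras. **Mathas and Stroppel** [MS] extended it to a family that includes quantum deformations. They also constructed bases, trace forms and generalized Specht modules for the cyclotomic quotients.
* The centre of the *affine* algebra is known [WW, KM, S]. Its surjectivity onto cyclotomic centres was proved for $A=R$ by **Brundan** [Br]. For the non-degenerate analogue, see **Hu, Mathas, Shi and Webster** [HMSW]. **Ryba** [Ry] treated centres and blocks for group algebras at level $\ell=1$. The categorical block invariants of **Huang, Li and Shen** [HLS] for wreath product groups assume $p\nmid |G|$.
* Derived equivalences of blocks extend to ordinary wreath products by **Marcus** [Ma]. **Brundan, Savage and Webster** [BSW] proved Morita invariance of Frobenius Heisenberg categories in characteristic zero.

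### 1.3. Results

Let $A$ be a symmetric $\mathbb F$-algebra and put $\mathbb I=\mathbb Z\cdot1\subset\mathbb F$. For a block $B$ of $A$, define
$$c_B=\begin{cases}\tau(e)^{-1}&\text{if $B$ is a matrix algebra, with primitive idempotent $e$},\\0&\text{otherwise.}\end{cases}$$

A *sector* is a pair $\omega=(B_\omega,\ a_\omega+\mathbb Ic_{B_\omega})$ consisting of a block and a coset in $\mathbb F$. It is a *Hecke sector* if $B_\omega$ is a matrix algebra, and *singular* otherwise. Fix representatives $a_\omega$ and a total order on the sectors.

The algebra $Z(B)$ is local with residue field $\mathbb F$. By Hensel's lemma,
$$1_Bf=\prod_{\omega:\,B_\omega=B}f_\omega,$$
where $f_\omega\in Z(B)[x]$ is monic and its reduction $\bar f_\omega\in\mathbb F[x]$ has all its roots in the coset of $\omega$. Put $\ell_\omega=\deg f_\omega$ and $\Omega_f=\{\omega:\ell_\omega>0\}$.

Let $\mathbf n=(n_\omega)$ be a family of nonnegative integers with sum $n$. Let $\mathcal C_{\mathbf n}$ be the category of finite-dimensional $\bigotimes_\omega H_{n_\omega}(B_\omega)$-modules on which the polynomial generators of the factor $\omega$ have eigenvalues in the coset of $\omega$.

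Let $\mathfrak g=\widehat{\mathfrak{sl}}_p$ if $p>0$, and $\mathfrak g=\mathfrak{sl}_\infty$ if $p=0$. For a Hecke sector, define a dominant weight $\Lambda_\omega$ by letting $\langle h_i,\Lambda_\omega\rangle$ be the multiplicity of $a_\omega+ic_{B_\omega}$ as a root of $\bar f_\omega$. We write $\text{-mod}$ for finite-dimensional modules.

**Theorem A (the whole module category).**

1. Parabolic induction gives an equivalence $\bigoplus_{\mathbf n}\mathcal C_{\mathbf n}\simeq H_n(A)\text{-mod}$.
2. With $\mathbf n$ supported on $\Omega_f$, there is an algebra isomorphism
$$H_n^f(A)\cong\prod_{\mathbf n}\operatorname{Mat}_{n!/\prod n_\omega!}\Big(\bigotimes_{\omega\in\Omega_f}H^{f_\omega}_{n_\omega}(B_\omega)\Big).$$
3. For a Hecke sector, $H_m^{f_\omega}(B_\omega)$ is Morita equivalent to the degenerate cyclotomic Hecke algebra $\mathcal H_m^{\Lambda_\omega}$.

**Theorem B (derived invariance).** Let $A$ be a symmetric algebra over any field, $T$ a tilting complex of right $A$-modules, and $A'=\operatorname{End}_{K^b(A)}(T)$. Let $f'$ be the image of $f$ under the natural map $Z(A)\to Z(A')$. There is a symmetrizing form on $A'$ such that, for all $n$,
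$$H_n(A)\sim_{\rm der}H_n(A'),\qquad H_n^f(A)\sim_{\rm der}H_n^{f'}(A').$$
If $T$ is a progenerator, these are Morita equivalences.

**Theorem C (the centre).** Let $A$ be a symmetric algebra over any commutative ring $R$.

1. The natural map
$$\big(Z(A^{\otimes n})[x_1,\dots,x_n]\big)^{\mathfrak S_n}\longrightarrow Z(H_n^f(A))$$
is surjective. For the filtration by polynomial degree,
$$\operatorname{gr}Z(H_n^f(A))=Z\big((A[x]/(x^\ell))\wr\mathfrak S_n\big).$$
2. Suppose $R$ is a field or $A=RG$, and let $\gamma$ be the rank of $Z(A)$. Then $Z(H_n^f(A))$ is free, with the explicit basis given in §3.3, and
$$\sum_{n\ge0}\operatorname{rank}Z(H_n^f(A))\,q^n=\prod_{m\ge1}(1-q^m)^{-\gamma\ell}.$$

Return to $\mathbb F$. The characters of $Z(A)[x]^{\otimes n}$ are the $n$-tuples of pairs $(B,a)$, with $B$ a block and $a\in\mathbb F$. The $\mathfrak S_n$-invariants are central in $H_n(A)$ and separate the orbits of characters. Hence the tuples occurring in a simple $H_n(A)$-module are rearrangements of one multiset, which we call its *content*.

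The *branching graph* has as vertices the simple $H_n^f(A)$-modules, for all $n$. It has one arrow $D'\to D$ for each simple summand $D'\boxtimes U$ of the socle of $D$ restricted to $H_{n-1}(A)\otimes H_1(A)$.

**Theorem D (blocks, Cartan matrices and crystals).**

1. Two simple modules lie in the same block of $H_n^f(A)$ if and only if they have the same content. The same holds in $H_n(A)\text{-mod}$.
2. Let $\omega\in\Omega_f$ be singular and put $B=B_\omega$. Then $H_m^{f_\omega}(B)$ is a single block. It has a nilpotent ideal with quotient $(B/\operatorname{rad}B)\wr\mathfrak S_m$. Its Cartan matrix equals that of $(B[x]/(x^{\ell_\omega}))\wr\mathfrak S_m$.
3. Let $r_\omega$ be the number of simple $B_\omega$-modules. The branching graph is the directed graph underlying the crystal of the irreducible module
$$\bigotimes_{\omega\in\Omega_f\text{ Hecke}}L(\Lambda_\omega)\ \otimes\bigotimes_{\omega\in\Omega_f\text{ singular}}L(\Lambda_0)^{\otimes r_\omega},$$
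where a separate copy of $\mathfrak g$ acts on each tensor factor. Two vertices lie in the same block exactly when they have the same weight in every Hecke sector and the same total size $n_\omega$ in every singular sector.

### 1.4. What is new

To my knowledge, Theorems A(1)–(2), B, C and D(1)–(2) are new for general symmetric algebras. This includes the original algebras $\mathcal H^\lambda_n(G)$ of level at least two when $p\mid|G|$.

Theorem A(3) and the graph in D(3) follow by the methods of [WW]. The new assertion in D(3) is how the blocks partition that graph. Superalgebras, non-symmetric Frobenius algebras and quantum deformations are not treated here.

The proof of Theorem A uses intertwiners, as in Lusztig [L], and its statement is analogous to the theorem of Dipper and Mathas [DM]. Theorem B uses induced tilting complexes, as in [Ma]. Theorem C uses Brundan's passage to the associated graded algebra and a version of Murphy's leading-term argument [Mu].

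The main step in Theorem C reduces level $\ell$ for $A$ to level one for $A[x]/(x^\ell)$. A related change of coefficient algebra is used for trace forms in [MS].

## 2. The associated graded algebra

In §§2–3 the ground ring $R$ is arbitrary. The Casimir element is invariant under the flip and satisfies
$$t(a\otimes a')=(a'\otimes a)t.\tag{1}$$

Put $P=A^{\otimes n}[x_1,\dots,x_n]$, with $\mathfrak S_n$ permuting tensor positions and variables simultaneously. We use the PBW theorem: multiplication
$$P\otimes R\mathfrak S_n\to H_n(A)$$
is bijective. See [KM, Theorem 3.8], and [WW, Theorem 2.8] for groups. The case of Noetherian $R$ implies the general case by base change, since $(A,\tau,t)$ is defined over a finitely generated subring.

For $a\in A^{\otimes n}$ and $g\in R[x_1,\dots,x_n]$, induction on the degree of $g$ gives
$$s_i\,ag={}^{s_i}(ag)\,s_i+t_{i,i+1}\,a\,\frac{g-{}^{s_i}g}{x_{i+1}-x_i}.\tag{2}$$
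Thus polynomial degree defines a filtration $F_\bullet$ with $\operatorname{gr}H_n(A)=P\rtimes\mathfrak S_n$. The *symbol* of an element of $F_d$ is its class in $F_d/F_{d-1}$.

For $q\in Z(P)$, equations (1) and (2) give
$$(x_{i+1}-x_i)(s_iq-{}^{s_i}q\,s_i)=t_{i,i+1}(q-{}^{s_i}q).$$
Since $x_{i+1}-x_i$ is not a zero divisor in $P$, the algebra $Z(P)^{\mathfrak S_n}$ is central in $H_n(A)$.

The algebra $C=A[x]/(x^\ell)$ is symmetric for the form $\sum a_jx^j\mapsto\tau(a_{\ell-1})$. Its Casimir element is
$$t^C=t\sum_{a+b=\ell-1}x_1^ax_2^b.$$
The Jucys–Murphy elements of $C\wr\mathfrak S_n$ are $\xi_k=\sum_{i<k}t^C_{ik}\,(i\ k)$.

**Proposition 2.1.**

1. $\operatorname{gr}H_n^f(A)=C\wr\mathfrak S_n$. In particular, $H_n^f(A)$ is free over $A^{\otimes n}$ with basis $x^\alpha w$, where $0\le\alpha_i<\ell$ and $w\in\mathfrak S_n$.
2. In $H_n^f(A)$, the element $f(x_k)$ lies in $F_{\ell-1}$ and has symbol $\xi_k$.

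Part 1 is known in many cases [WW, S, MS]. We prove it in the generality needed here.

*Proof.* Write $f=\sum_jz_jx^j$. By (2),
$$f(x_{k+1})=s_kf(x_k)s_k+\Delta_ks_k,\qquad \Delta_k=t_{k,k+1}\sum_j(z_j)_k\sum_{a+b=j-1}x_k^ax_{k+1}^b.\tag{3}$$

Put $H=H_n(A)$. The element $f(x_1)$ commutes with $P$ and with $s_2,\dots,s_{n-1}$. Hence $g_i=wf(x_1)w^{-1}$ depends only on $i=w(1)$, and the cyclotomic ideal is $I=\sum_iHg_i$. The symbol of $g_i$ is $x_i^\ell$.

By (3), $g_2=f(x_2)-\Delta_1s_1$. Since $f(x_1)s_1=s_1g_2$, we obtain
$$\big(f(x_1)+\Delta_1s_1\big)g_2=f(x_2)g_1.$$
Conjugating gives, for all $i\ne j$, a relation
$$u_{ij}g_j=v_{ij}g_i,\tag{4}$$
where $u_{ij},v_{ij}\in F_\ell$ have symbols $x_i^\ell,x_j^\ell$.

Write $0\ne h\in I$ as $\sum h_ig_i$, with all $h_i\in F_d$ and $d$ minimal. Suppose that the symbols satisfy $\sum\bar h_ix_i^\ell=0$. As $\operatorname{gr}H$ is a graded free right $R[x_1,\dots,x_n]$-module, this syzygy is a homogeneous left combination of the Koszul syzygies of $x_1^\ell,\dots,x_n^\ell$. Subtracting the corresponding combination of the relations (4) lowers $d$, a contradiction. Therefore $\operatorname{gr}I=\sum_i(\operatorname{gr}H)x_i^\ell$, proving part 1.

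In the quotient, $f(x_1)=0$, and $\Delta_k\in F_{\ell-1}$ has symbol $t^C_{k,k+1}$. Part 2 follows from (3) by induction, because
$$\xi_{k+1}=s_k\xi_ks_k+t^C_{k,k+1}s_k.\qquad\blacksquare$$

## 3. The centre

In §§3.1–3.2, $C$ is any symmetric $R$-algebra and $W=C\wr\mathfrak S_n$. Write $y_1,\dots,y_n$ for the polynomial generators of $H_n(C)$.

Proposition 2.1 at level one gives a surjection $H_n(C)\to W$ with $y_k\mapsto\xi_k$. We therefore have an evaluation map
$$\big(Z(C^{\otimes n})[y_1,\dots,y_n]\big)^{\mathfrak S_n}\to Z(W),\qquad q\mapsto q(\xi).\tag{5}$$
We first show that it is surjective.

### 3.1. The centralizer of $C^{\otimes n}$

Put $\theta_{ij}=t^C_{ij}(i\ j)$. By (1), this element commutes with $C^{\otimes n}$.

Let $S\subseteq[n]=\{1,\dots,n\}$, and let $w$ be a permutation of $S$. Let $X$ be the set of largest entries of the cycles of $w$ on $S$, including cycles of length one. A cycle with largest entry $k$ has a unique expression $(i_1\,k)\cdots(i_d\,k)$ with distinct $i_1,\dots,i_d<k$.

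Let $\theta_w$ be the product, over all cycles, of the elements $\theta_{i_1k}\cdots\theta_{i_dk}$. Factors belonging to different cycles commute.

**Lemma 3.1.** The map $\zeta\mapsto\zeta\theta_w$ is a bijection from $Z(C^{\otimes X})$ onto the set of elements of $C^{\otimes S}w$ that commute with $C^{\otimes S}$.

*Proof.* This is clear for $w=1$. Otherwise, remove the last transposition $(j\ k)$ from a nontrivial cycle. Then $\theta_w=\theta_{w'}\theta_{jk}$, where $w'$ is a permutation of $S'=S\setminus\{j\}$ with the same set $X$.

Take dual bases $\{b\},\{b^\vee\}$ for the form $\tau_C$ of $C$. Each $u\in C^{\otimes S}w$ has a unique expression
$$u=\sum_bm_b\,b_j^\vee\,(j\ k),\qquad m_b\in C^{\otimes S'}w'.$$
If $u$ commutes with $a_j$ for all $a\in C$, then
$$\sum_bm_b\otimes ab^\vee=\sum_bm_ba_k\otimes b^\vee.$$
Take $a$ to be a basis element and apply $\tau_C$ to the last factor. This gives $m_a=ma_k$, where $m=\sum_b\tau_C(b^\vee)m_b$. Hence $u=m\theta_{jk}$.

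Conversely, every $m\theta_{jk}$ with $m\in C^{\otimes S'}w'$ commutes with position $j$. It determines $m$, since $\sum_b\tau_C(b^\vee)b=1$. Consequently, $m\theta_{jk}$ commutes with $C^{\otimes S'}$ if and only if $m$ does. Now apply induction on $|S|$. ∎

### 3.2. Level one

Choose a linear form $\epsilon:C\to R$ with $\epsilon(1)=1$. For example, take $\epsilon(c)=\tau_C(cbb^\vee)$ for one basis element $b$. Let $\pi_i$ be the projection $c\mapsto\epsilon(c)1$ in position $i$.

For a pair $(S,w)$ as above, put $W_{S,w}=(C_1\otimes\dots\otimes C_n)w$, where
$$C_i=\begin{cases}R1&i\notin S,\\ \ker\epsilon&i\in S,\ w(i)=i,\\ C&w(i)\ne i.\end{cases}$$
Then $W=\bigoplus_{S,w}W_{S,w}$, and conjugation by $\mathfrak S_n$ permutes these summands. Say that $z\in W$ has *size at most $m$* if its components $z_{S,w}$ vanish whenever $|S|>m$.

For a partition $\mu=(\mu_1,\dots,\mu_r)$ of $m\le n$, let
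$$w_\mu=(1\ \cdots\ \mu_1)(\mu_1+1\ \cdots\ \mu_1+\mu_2)\cdots\in\mathfrak S_m.$$
Identify its set of largest entries with $[r]$. Let $\operatorname{Aut}\mu\subseteq\mathfrak S_r$ be the group permuting equal parts. Define
$$Z_\mu=\{\zeta\in Z(C^{\otimes r})^{\operatorname{Aut}\mu}:\ \pi_j\zeta=0\text{ whenever }\mu_j=1\},\qquad Z_\varnothing=R.$$

For $\zeta\in Z_\mu$, put
$$q_{\mu,\zeta}=\sum_\iota\iota(\zeta)\prod_{j=1}^ry_{\iota(j)}^{\mu_j-1}.$$
Here $\iota$ runs over the injections $[r]\to[n]$ modulo $\operatorname{Aut}\mu$, and $\iota(\zeta)$ places the $j$th factor of $\zeta$ in position $\iota(j)$. This polynomial is well defined and $\mathfrak S_n$-invariant.

**Proposition 3.2.** The map
$$\bigoplus_{|\mu|\le n}Z_\mu\to Z(W),\qquad(\zeta_\mu)\mapsto\sum_\mu q_{\mu,\zeta_\mu}(\xi),$$
is an isomorphism of $R$-modules. In particular, (5) is surjective.

*Proof.* Let $m=|\mu|$. Expand $q_{\mu,\zeta}(\xi)$ using $\xi_k=\sum_{i<k}\theta_{ik}$. Each term involves at most $r+\sum_j(\mu_j-1)=m$ positions, so it has size at most $m$.

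A term contributes to a component with $S=[m]$ only if these $m$ positions are distinct and fill $[m]$. It is then $\iota(\zeta)\theta_w$, where $w\in\mathfrak S_m$ has cycle type $\mu$ and $\iota(j)$ is the largest entry of a cycle of length $\mu_j$. The permutation $w$ determines both the class of $\iota$ and the chosen transpositions. Thus, for every partition $\nu$ of $m$,
$$q_{\mu,\zeta}(\xi)_{[m],w_\nu}=\delta_{\mu\nu}\,\zeta\theta_{w_\mu}.\tag{6}$$
Injectivity follows from Lemma 3.1 by considering a nonzero $\zeta_\mu$ with $|\mu|$ maximal.

For surjectivity, let $z\in Z(W)$ have size at most $m$. Its component in each $C^{\otimes n}w$ commutes with $C^{\otimes n}$. If $w(i)=i$, then $\pi_i$ preserves this property. Indeed, $\pi_i$ commutes with left and right multiplication from the other positions, and its image commutes with position $i$. Hence every $z_{S,w}$ commutes with $C^{\otimes n}$.

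By Lemma 3.1, for $\mu\vdash m$ we have $z_{[m],w_\mu}=\zeta_\mu\theta_{w_\mu}$ with a unique central $\zeta_\mu$. Uniqueness and the definition of $W_{[m],w_\mu}$ give $\pi_j\zeta_\mu=0$ when $\mu_j=1$. The order-preserving interchange of two cycles of equal length fixes $z$, $w_\mu$ and $\theta_{w_\mu}$, so it fixes $\zeta_\mu$. Therefore $\zeta_\mu\in Z_\mu$.

By (6), the central element
$$z-\sum_{\mu\vdash m}q_{\mu,\zeta_\mu}(\xi)$$
has size at most $m$ and has zero component at every $([m],w_\mu)$. Every pair $(S,w)$ with $|S|=m$ is conjugate to one of these pairs. The element therefore has size at most $m-1$, and is zero if $m=0$. Induction finishes the proof. ∎

### 3.3. Proof of Theorem C

Take $C=A[x]/(x^\ell)$, so that $W=\operatorname{gr}H_n^f(A)$. Symbols of central elements are central. Thus $\operatorname{gr}Z(H_n^f(A))\subseteq Z(W)$.

Give each $y_k$ degree $\ell-1$. The surjection (5) is then graded. A homogeneous element of $Z(W)$ of degree $d$ is therefore $q(\xi)$ for an invariant polynomial
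$$q=\sum_{\alpha,\beta}z_{\alpha\beta}\,x^\alpha y^\beta,$$
with $z_{\alpha\beta}\in Z(A^{\otimes n})$, all $\alpha_i<\ell$, and $|\alpha|+(\ell-1)|\beta|=d$. Define
$$\tilde q=\sum_{\alpha,\beta}z_{\alpha\beta}\,x^\alpha f(x_1)^{\beta_1}\cdots f(x_n)^{\beta_n}\in Z(P)^{\mathfrak S_n}.$$

By Proposition 2.1(2), the image of $\tilde q$ in $H_n^f(A)$ lies in $F_d$ and has symbol $q(\xi)$. This proves $\operatorname{gr}Z(H_n^f(A))=Z(W)$. Subtracting such lifts from a central element, and inducting on its filtration degree, proves surjectivity. This is part 1.

For part 2, choose a basis $z_1=1,z_2,\dots,z_\gamma$ of $Z(A)$, using class sums when $A=RG$. Call each element
$$z_jx^if^d\in Z(A)[x],\qquad 1\le j\le\gamma,\quad0\le i<\ell,\quad d\ge0,$$
other than $1$, a *letter of weight $d+1$*. For a multiset $\nu=\{u_1,\dots,u_r\}$ of letters of total weight at most $n$, let $m_\nu\in Z(P)$ be the sum of the distinct permutations of
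$$u_1\otimes\dots\otimes u_r\otimes1^{\otimes(n-r)}.$$

We claim that the images of the $m_\nu$ form a basis of $Z(H_n^f(A))$. Under either hypothesis in part 2, $Z(C^{\otimes r})=Z(C)^{\otimes r}$, and we may choose $\epsilon$ to vanish on every $z_jx^i\neq1$. Each $Z_\mu$ then has a homogeneous basis of orbit sums. The lifts $\tilde q_{\mu,\zeta}$ of these basis elements are exactly the $m_\nu$. Their symbols form a basis of $Z(W)$ by Proposition 3.2, which proves the claim.

Finally, pad $\nu$ with copies of $1$, each of weight one, to reach total weight $n$. There are now $\gamma\ell$ available letters of each positive weight, which gives the generating function. ∎

## 4. Derived invariance

We work over a field. A tilting complex is a bounded complex of finitely generated projectives that has no maps to its nonzero shifts in the homotopy category and generates the perfect complexes as a thick subcategory. Rickard's theorem [R1] states that its endomorphism algebra is derived equivalent to the original algebra, and that every derived equivalent algebra arises in this way.

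### 4.1. The Casimir element of $A'$

Let $E=\operatorname{End}^\bullet_A(T)$. Its cohomology is $A'$, concentrated in degree zero. Choose homogeneous $e_i\in T$ and $e_i^*\in\operatorname{Hom}_A(T,A)$ such that $u=\sum_ie_ie_i^*(u)$ for all $u\in T$.

Write $[v,\eta]$ for the operator $u\mapsto v\eta(u)$. The supertrace on $E$ is given, for homogeneous $v$ and $\eta$, by
$$\operatorname{str}[v,\eta]=(-1)^{|v|}\tau(\eta(v)).$$
It vanishes in nonzero degrees and on supercommutators, hence on boundaries. It therefore induces a symmetric linear form $\tau'$ on $A'$.

By (1), the formula
$$\kappa(u\otimes v)=(-1)^{|u||v|}(v\otimes u)t$$
defines an $A\otimes A$-linear chain endomorphism of $T\otimes T$. By the Künneth formula, its homotopy class is an element $t'\in A'\otimes A'$.

**Lemma 4.1.** The form $\tau'$ is nondegenerate, and its Casimir element is $t'$.

*Proof.* Identify $\operatorname{End}^\bullet_{A\otimes A}(T\otimes T)$ with $E\otimes E$ using the Koszul sign rule. Expanding $u$ and $v$ and using (1) gives
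$$\kappa=\sum_{i,j,b}(-1)^{|e_i|}[e_jb,e_i^*]\otimes[e_ib^\vee,e_j^*].$$
We have $e_i^*(e_j)=0$ unless $|e_i|=|e_j|$. Hence
$$(\operatorname{str}\otimes1)(\kappa)=\sum_{i,j,b}\tau(e_i^*(e_j)b)\,[e_ib^\vee,e_j^*]=\sum_{i,j}[e_ie_i^*(e_j),e_j^*]=1.$$

For degree-zero chain maps $\phi,\psi$, we have $\kappa(\phi\otimes\psi)=(\psi\otimes\phi)\kappa$. Thus, for $\phi\in A'$,
$$(\tau'\otimes1)\big(t'(\phi\otimes1)\big)=(\tau'\otimes1)\big((1\otimes\phi)t'\big)=\phi.$$
Write $t'=\sum_cc^*\otimes c$, with $c$ running over a basis of $A'$. The last identity says that $\{c^*\}$ is dual to $\{c\}$ under $\tau'$. ∎

### 4.2. Proof of Theorem B

Let $H$ be $H_n(A)$ or $H_n^f(A)$, and let $H'$ be the corresponding algebra for $(A',\tau',f')$. Put
$$Q=A^{\otimes n},\qquad U=T^{\otimes n},\qquad\mathbf T=U\otimes_QH.$$
The group $\mathfrak S_n$ acts on $U$ with Koszul signs. Since $Q$ lies in the thick subcategory generated by $U$, the complex $\mathbf T$ generates the perfect complexes over $H$.

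By PBW or Proposition 2.1, $H=\bigoplus_{\alpha,w}Qx^\alpha w$ as a $Q$-bimodule. The map $u\mapsto w(u)\otimes x^\alpha w$ identifies $U$ with $U\otimes_QQx^\alpha w$ as a complex of right $Q$-modules. Adjunction gives
$$\operatorname{Hom}_{K(H)}(\mathbf T,\mathbf T[i])\cong\bigoplus_{\alpha,w}\operatorname{Hom}_{K(Q)}(U,U[i]).\tag{7}$$
Each summand is zero for $i\neq0$, and is $A'^{\otimes n}$ for $i=0$. Thus $\mathbf T$ is tilting.

Define endomorphisms of $\mathbf T$ by
$$\hat\phi(u\otimes h)=\phi(u)\otimes h,\qquad\hat x_i(u\otimes h)=u\otimes x_ih,\qquad\hat w(u\otimes h)=w(u)\otimes wh,$$
where $\phi\in A'^{\otimes n}$ is represented by a chain map. We have
$$(\hat x_{i+1}\hat s_i-\hat s_i\hat x_i)(u\otimes h)=s_i(u)t_{i,i+1}\otimes h.$$
By Lemma 4.1, the homotopy class of this map is $\widehat{t'_{i,i+1}}$. The other defining relations of $H_n(A')$ follow directly from the formulas. In the cyclotomic case, also
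$$f'(\hat x_1)(u\otimes h)=u\otimes f(x_1)h=0.$$

We obtain a homomorphism $H'\to\operatorname{End}_{K(H)}(\mathbf T)$. It maps $x^\alpha wA'^{\otimes n}$ bijectively onto the summand $(\alpha,w)$ of (7), so it is an isomorphism. Rickard's theorem now applies. If $T$ is a progenerator, so is $\mathbf T$. ∎

**Remark 4.2.** Any other symmetrizing form on $A$ is $\tau(u\,\cdot)$ for a central unit $u$. Its Casimir element is $u_1^{-1}t$, and $x_i\mapsto u_i^{-1}x_i$ identifies its affine algebra with the original one. This preserves the ideal $(x_1^\ell)$. Consequently, the derived equivalence classes of $H_n(A)$ and $H_n^{x^\ell}(A)$ depend only on that of $A$.

## 5. The whole module category

From now on we work over $\mathbb F$. The Casimir element of $A$ is the sum of the Casimir elements $t_B$ of its blocks.

**Lemma 5.1.** If $B$ is a matrix algebra, then $t_B^2=c_B^2$. Otherwise,
$$t_B\in J\otimes B+B\otimes J,\qquad J=\operatorname{rad}B.$$
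In both cases, $t_B^2-c_B^2$ is nilpotent in $B\otimes B$.

*Proof.* For a matrix algebra, $t_B=c_B\sum e_{ij}\otimes e_{ji}$, which gives the first assertion.

Otherwise, consider the ideal $J^\perp$, which is annihilated by $J$ on both sides. If $J^\perp\not\subseteq J$, then $J^\perp$ contains a primitive idempotent $e$. The module $Be$ is then simple and projective. It is also injective, since $B$ is symmetric. This forces the block $B$ to be a matrix algebra, a contradiction.

Therefore $J^\perp\subseteq J$, and $\tau(uv)=0$ for all $u,v\in J^\perp$. The forms $\tau(u\,\cdot)$ with $u\in J^\perp$ are all the linear forms on $B/J$. Moreover,
$$\big(\tau(u\,\cdot)\otimes\tau(v\,\cdot)\big)(t_B)=\tau(uv)=0.$$
So $t_B$ vanishes in $B/J\otimes B/J$. ∎

Every finite-dimensional $P$-module decomposes as $M=\bigoplus_{\boldsymbol\omega}M_{\boldsymbol\omega}$, over $n$-tuples of sectors. Here $M_{\boldsymbol\omega}$ is the summand on which position $i$ acts through $B_{\omega_i}$ and $x_i$ has eigenvalues in the coset of $\omega_i$. The functors $M\mapsto M_{\boldsymbol\omega}$ are exact.

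**Lemma 5.2.** Let $M\in H_n(A)\text{-mod}$.

1. If $\omega_i=\omega_{i+1}$, then $s_i$ preserves $M_{\boldsymbol\omega}$.
2. If $\omega_i\ne\omega_{i+1}$, there is a linear bijection $\psi:M_{\boldsymbol\omega}\to M_{s_i\boldsymbol\omega}$ with $\psi q={}^{s_i}q\,\psi$ for all $q\in P$.

*Proof.* By (2), $M_{\boldsymbol\omega}+s_iM_{\boldsymbol\omega}$ is a $P$-submodule. Its quotient by $M_{\boldsymbol\omega}$ is a quotient of the $s_i$-twist of $M_{\boldsymbol\omega}$. This proves part 1.

For part 2, suppose first that the two blocks differ. Then $t_{i,i+1}$ vanishes on $M_{\boldsymbol\omega}$ and $M_{s_i\boldsymbol\omega}$, and we take $\psi=s_i$.

If both blocks equal $B$, use the intertwiner
$$\psi=s_i(x_i-x_{i+1})+t_{i,i+1}.$$
As in [WW, Lemma 5.1], the defining relations and (1) give
$$\psi q={}^{s_i}q\,\psi,\qquad\psi^2=t_{i,i+1}^2-(x_i-x_{i+1})^2.$$
On both spaces, the eigenvalues of $x_i-x_{i+1}$ lie outside $\mathbb Ic_B$, so they differ from $\pm c_B$. By Lemma 5.1, $\psi^2$ is invertible on both. ∎

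### Proof of Theorem A

**Part 1.** Let $\boldsymbol\omega(\mathbf n)$ be the weakly increasing tuple with multiplicities $\mathbf n$. Its stabilizer is the Young subgroup $\mathfrak S_{\mathbf n}$.

The algebra $H_m(B)$ is the direct factor of $H_m(A)$ cut out by $1_B^{\otimes m}$. We may therefore regard objects of $\mathcal C_{\mathbf n}$ as modules for the parabolic subalgebra
$$P\cdot\mathbb F\mathfrak S_{\mathbf n}=\bigotimes_\omega H_{n_\omega}(A).$$

By Lemma 5.2(1), the formula $\mathcal F(M)=(M_{\boldsymbol\omega(\mathbf n)})_{\mathbf n}$ defines an exact functor to $\bigoplus\mathcal C_{\mathbf n}$. Its left adjoint is induction. By Lemma 5.2(2), $\mathcal F(M)=0$ implies $M=0$.

For $N\in\mathcal C_{\mathbf n}$, PBW gives
$$\operatorname{Ind}N=\bigoplus_ww\otimes N,$$
where $w$ runs over the minimal left coset representatives for $\mathfrak S_{\mathbf n}$. By (2), ordering these by length gives a $P$-module filtration with factors ${}^wN$. Only $w=1$ has a weakly increasing tuple of sectors. Hence the unit $N\to\mathcal F(\operatorname{Ind}N)$ is an isomorphism.

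It follows that $\mathcal F$ sends the counit to an isomorphism. The kernel and cokernel of the counit are killed by $\mathcal F$, so they vanish.

**Part 2.** Let $M=\operatorname{Ind}N$. For $n_\omega>0$, let $k(\omega)$ be the first position occupied by $\omega$ in $\boldsymbol\omega(\mathbf n)$.

Any rearrangement $\boldsymbol\omega'$ can be sorted by interchanging adjacent unequal entries. This carries position $1$ to position $k(\omega_1')$. By Lemma 5.2(2),
$$f(x_1)M=0\quad\Longleftrightarrow\quad f(x_{k(\omega)})N=0\ \text{ whenever }n_\omega>0.$$
In position $k(\omega)$, all factors of $1_{B_\omega}f$ other than $f_\omega$ act invertibly on $N$. The condition is therefore that $f_\omega(x_{k(\omega)})N=0$ for all such $\omega$. For $N\neq0$, this forces $\mathbf n$ to be supported on $\Omega_f$.

Conversely, every finite-dimensional module for
$$Y_{\mathbf n}=\bigotimes_\omega H_{n_\omega}^{f_\omega}(B_\omega)$$
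lies in $\mathcal C_{\mathbf n}$. Indeed, by Lemma 5.2(2), any sector occurring in one tensor factor also occurs in the first position of that factor. Thus $H_n^f(A)$ is Morita equivalent to $\prod_{\mathbf n}Y_{\mathbf n}$.

Induction multiplies dimensions by $d_{\mathbf n}=n!/\prod n_\omega!$. In a regular module, each indecomposable projective occurs with multiplicity equal to the dimension of its head. Hence the regular $H_n^f(A)$-module corresponds to $\bigoplus_{\mathbf n}Y_{\mathbf n}^{\oplus d_{\mathbf n}}$. Taking opposite endomorphism algebras gives the stated isomorphism.

**Part 3.** Put $B=B_\omega$, and apply Theorem B to the progenerator $eB$, with $e$ primitive. Then $A'=\mathbb F$ and $t'=c_B$. The substitution $x_i=a_\omega+c_By_i$ gives the defining presentation of $\mathcal H_m^{\Lambda_\omega}$. On left modules, the equivalence is $M\mapsto e^{\otimes m}M$. ∎

## 6. Proof of Theorem D

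**Part 1.** Two simple modules of a finite-dimensional $\mathbb F$-algebra lie in the same block exactly when they have the same central character. By Theorem C, for $H_n^f(A)$ this means that their characters agree on $Z(P)^{\mathfrak S_n}$. This is equality of contents.

In $H_n(A)\text{-mod}$, modules with different contents have different central characters and cannot be linked by extensions. Two simple modules with equal content are killed by a common $f(x_1)$, with $f\in\mathbb F[x]$ monic. They are linked by extensions over $H_n^f(A)$, hence over $H_n(A)$.

**Part 2.** Put $Y=H_m^{f_\omega}(B)$, $\bar B=B/\operatorname{rad}B$ and $\mathbf J=\operatorname{rad}(B^{\otimes m})$. The ideal $\mathbf J$ commutes with the $x_i$ and is stable under permutations. Thus $\mathbf JY=Y\mathbf J$ is a nilpotent ideal of $Y$.

By Lemma 5.1, this ideal contains every $t_{ij}$. The defining relations therefore give
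$$Y/\mathbf JY\cong\big(\bar B[x]/((x-a_\omega)^{\ell_\omega})\big)\wr\mathfrak S_m.$$
Setting all $x_i=a_\omega$ yields a surjection $Y\to\bar B\wr\mathfrak S_m$ with nilpotent kernel.

Every element of $Z(B)[x]^{\otimes m}$ maps to a scalar under this surjection. By Theorem C, every central element of $Y$ is a scalar plus a nilpotent element. So $Y$ is a single block.

The algebras $Y$, $\operatorname{gr}Y$ and their common subalgebra $F_0=B\wr\mathfrak S_m$ all surject compatibly onto $\bar B\wr\mathfrak S_m$, with nilpotent kernels. Representatives $e_i$ of the conjugacy classes of primitive idempotents of $F_0$ are therefore also such representatives for $Y$ and for $\operatorname{gr}Y$. The filtration consists of $F_0$-bimodules, so
$$\dim e_iYe_j=\dim e_i(\operatorname{gr}Y)e_j.$$
Together with Proposition 2.1, this proves equality of the Cartan matrices.

**Part 3.** We use the following theorem of Kleshchev and Grojnowski; see [K, §5.1 and Chapters 9–10], recalled in [WW, Propositions 4.6 and 5.15]. The socle branching graph of the algebras $\mathcal H_m^\Lambda$ is the crystal graph of $L(\Lambda)$. A simple module in whose content $i$ occurs $m_i$ times has weight $\Lambda-\sum m_i\alpha_i$. For $\Lambda=\Lambda_0$, this is the socle branching graph of the symmetric groups.

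By Theorem A, a simple module has the form $D=\operatorname{Ind}N$, where $N=\boxtimes_\omega D_\omega$ and every $D_\omega$ is simple.

The minimal representatives for $\mathfrak S_{n-1}\backslash\mathfrak S_n/\mathfrak S_{\mathbf n}$ are $d_j=s_{n-1}\cdots s_j$, where $j$ is the last position occupied by a sector. Every proper subword $u$ of $d_j$ satisfies $u^{-1}(n)>j$. By (2), $P$ therefore acts on $d_j\otimes N$ by the twisted action, modulo the double cosets with larger $j$.

This gives the usual Mackey filtration of $\operatorname{Res}_{n-1,1}D$, as in [K, §3.5]. Its factors are
$$\operatorname{Ind}\big(\cdots\boxtimes\operatorname{Res}_{n_\omega-1,1}D_\omega\boxtimes\cdots\big),\qquad n_\omega>0,$$
with the last position of the factor $\omega$ moved to position $n$. Different factors have different sectors in position $n$, so the filtration splits. By Theorem A in rank $n-1$, induction preserves their socles. The branching graph is thus the Cartesian product of the branching graphs of the sectors.

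For a Hecke sector, the equivalences $M\mapsto e^{\otimes m}M$ commute with restriction. Its graph is therefore the crystal graph of $L(\Lambda_\omega)$.

For a singular sector, part 2 identifies the graph with the ordinary socle branching graph of the algebras $\bar B\wr\mathfrak S_m$. Put $r=r_\omega$. Since $\bar B$ is a product of $r$ matrix algebras, $\bar B\wr\mathfrak S_m$ is Morita equivalent to
$$\prod_{m_1+\dots+m_r=m}\mathbb F\mathfrak S_{m_1}\otimes\dots\otimes\mathbb F\mathfrak S_{m_r}.$$
By the ordinary Mackey formula, restriction acts on one factor at a time; compare [WW, Proposition 4.12]. The graph is consequently the product of $r$ copies of the crystal graph of $L(\Lambda_0)$.

Finally, content in a Hecke sector is equivalent to weight. Content in a singular sector consists of $n_\omega$ copies of $(B_\omega,a_\omega)$. The block description follows from part 1. ∎

## 7. Consequences for the algebras of Wan and Wang

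Let $p>0$ and $A=\mathbb FG$. The blocks that are matrix algebras correspond to the ordinary irreducible characters $\chi$ of defect zero. For such a block, $c_B=|G|/\chi(1)$ modulo $p$, a nonzero element of $\mathbb I$. Define $\lambda[\chi]$ by $\langle h_i,\lambda[\chi]\rangle=\lambda_{ic_B}$.

**Corollary 7.1.** For every finite group $G$ and every prime $p$, the algebra $\mathcal H_n^\lambda(G)$ is Morita equivalent to
$$\prod_{\sum n_\chi+\sum n_{B,i}=n}\Bigg(\bigotimes_{\chi\text{ of defect }0}\mathcal H_{n_\chi}^{\lambda[\chi]}\ \otimes\bigotimes_{\substack{B\text{ of positive defect}\\ i:\ \lambda_i>0}}H_{n_{B,i}}^{x^{\lambda_i}}(B)\Bigg).$$
Each factor of the second kind is a single block, and its derived equivalence class depends only on $n_{B,i}$, $\lambda_i$ and the derived equivalence class of $B$.

*Proof.* Apply Theorem A, translating the variables by $i$ in each singular sector. Then use Theorem D(2) and Remark 4.2. ∎

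When $p\nmid|G|$ there are no factors of the second kind, and this is [WW, Theorem 5.12].

**Cyclic defect.** Let $B$ have a nontrivial cyclic defect group $D$ and inertial index $e$. Then $B$ is derived equivalent to $\mathbb F[D\rtimes C_e]$ by [R2]. Hence $H_m^{x^\ell}(B)$ is derived equivalent to $\mathcal H_m^{\ell\Lambda_0}(D\rtimes C_e)$ for all $m$ and $\ell$. More generally, $B$ may be replaced by its Brauer correspondent whenever Broué's abelian defect group conjecture holds for $B$.

**$p$-groups.** Let $G\ne1$ be a $p$-group, and suppose exactly $s\geq1$ of the $\lambda_i$ are nonzero. Then $\mathcal H_n^\lambda(G)$ has exactly $\binom{n+s-1}{s-1}$ blocks.

**The singular factors differ from their associated graded algebras.** The equality of Cartan matrices in Theorem D(2) cannot in general be improved to a derived equivalence. Take $p=2$, $B=\mathbb FC_2$, $f=x^2$ and $n=2$. The element $x_1+x_2$ is central and nilpotent in $H_2^{x^2}(B)$. By (3) and Proposition 2.1,
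$$(x_1+x_2)^2=x_2^2=t(x_1+x_2)s_1\ne0.$$

On the other hand, $C=B[x]/(x^2)$ is commutative of characteristic two and generated by square-zero elements. Every element of $\operatorname{rad}(C\otimes C)$, including $t^C$, therefore has square zero. By Lemma 3.1,
$$Z(C\wr\mathfrak S_2)=(C\otimes C)^{\mathfrak S_2}\oplus(1\otimes C)\theta_{12}.$$
Every nilpotent element of this centre has square zero. The two centres are not isomorphic, so the algebras are not derived equivalent.
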